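\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{On the natural filtration of L\'evy-driven moving averages}
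\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Karhunen's theorem, a Brownian moving average generates the same filtration as its noise exactly when the Laplace transform of its kernel is an outer function. We show that for L\'evy noise without Gaussian component this condition can be almost entirely dropped. Our main result says that the past of the process determines the past of the noise as soon as the inner factor of the kernel does not tend to zero at high frequencies. This covers every compactly supported kernel, and kernels with a singularity and a smooth tail. For exponentially decaying kernels we obtain sharp conditions on the number $n(r)$ of zeros of the Laplace transform of modulus at most $r$. The rate $n(r)=O(r)$ suffices for every such noise with a moment of positive order, and $n(r)=o(r\log r)$ suffices when the Blumenthal--Getoor index is less than $2$. Neither rate can be improved, and the second is optimal for each symmetric stable noise. When the noise has a Gaussian component and the kernel is singular only at the origin, the natural filtration is generated by the jumps of the noise and one Brownian motion. These results give a non-Gaussian form of Hida's multiplicity theorem for moving averages. They establish strict representability, the hypothesis under which Basse-O'Connor and Rosi\'nski extended Stricker's theorem, and they identify the best nonlinear predictor. The proofs combine weak limits in Poisson Fock space, a sparse recovery argument for the jumps, and Hardy space theory.
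\end{abstract}

\section{Introduction}

Let $\Z=(Z_t)_{t\in\R}$ be a two-sided L\'evy process and let $f$ be a real function vanishing on $(-\infty,0)$. The stationary process $\X$ given by
\begin{equation}\label{MA}
X_t=\int_{-\infty}^t f(t-s)\,dZ_s,\qquad t\in\R,
\end{equation}
is the moving average with kernel $f$ and noise $\Z$. We always assume that $0\in\supp f$, which costs only a time shift of the noise. Two filtrations are attached to \eqref{MA}: the natural filtration $\Fi^X$, generated by $(X_s)_{s\le t}$, and the filtration $\Fi^Z$, generated by the increments of $\Z$ on $(-\infty,t]$. Both are augmented in the usual way. Following L\'evy \cite{Levy} and Hida \cite{Hida}, we call $\X$ \emph{canonical} if $\Fi^X=\Fi^Z$.

An observer of $\X$ has the information $\Fi^X$, whereas predictors, compensators and semimartingale decompositions are computed in $\Fi^Z$. This gap is a central difficulty in the theory of infinitely divisible semimartingales. Basse-O'Connor and Rosi\'nski \cite{BR} call a process \emph{strictly representable} if, for all $t$,
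\begin{equation}\label{strict}
X_t=\int_{(-\infty,t]\times V}\phi(t,u)\,\Lambda(du)\qquad\text{and}\qquad \F^X_t=\F^\Lambda_t,
\end{equation}
where $\phi$ is deterministic and $\Lambda$ is an independently scattered infinitely divisible random measure on a space $\R\times V$. (Here $t$ ranges over $\R$; in \cite{BR} it ranges over $\R_+$.) They extend Stricker's decomposition of Gaussian semimartingales \cite{Stricker} to such processes. For Gaussian processes \eqref{strict} is Hida's multiplicity theorem. For other processes they point out that it can be hard or impossible to obtain, and their criteria for moving averages, like those of Knight \cite{Knight} and Basse and Pedersen \cite{BP}, refer to $\Fi^Z$.

For Brownian noise the relation between the two filtrations has been known since 1950; see \cite{Karhunen} and \cite{DM}. Write $\hat f(z)=\int_0^\infty e^{-zs}f(s)\,ds$.

\begin{theorem*}[Karhunen's theorem]
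Let $\Z$ be a Brownian motion and $f\in L^2(\R_+)$. Then $\X$ is canonical if and only if $\hat f$ is an outer function in the half-plane $\re z>0$. In general, $\X$ is a canonical moving average of another Brownian motion, with a kernel $f^\circ$ whose Laplace transform is the outer factor of $\hat f$.
\end{theorem*}

In particular, a single zero of $\hat f$ in the right half-plane destroys the canonical property. Kernels with $\hat f$ outer are said to have minimum phase.

The study of non-Gaussian linear processes from this point of view goes back to Hida and Ikeda \cite{HI}. For L\'evy-driven CARMA processes the noise has been recovered under minimum phase conditions by Brockwell and Schlemm \cite{BS}, Ferrazzano and Fuchs \cite{FF}, and Basse-O'Connor et al.\ \cite{BNPR}. Sauri \cite{Sauri} recovers the noise from the whole path, future included, when the Fourier transform of $f$ has no zeros. All these reconstructions are linear, and in $L^2$ a linear reconstruction from the past exists only under Karhunen's condition. In discrete time it is known that non-Gaussian noise makes the kernel identifiable and the best predictor nonlinear; see \cite{Cheng, Rosenblatt}.

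Two examples indicate what happens in continuous time. The first uses the old observation that jumps of the noise can sometimes be read off the path, cf.\ \cite{Si}.

\begin{example}\label{ex1}
Let $f(t)=(1-2t)e^{-t}$ for $t\ge0$, so that $\hat f(z)=(z-1)/(z+1)^2$. With Brownian noise $\X$ is not canonical. But $\X$ and $\Z$ have the same jumps, so $\X$ is canonical whenever $\Z$ has no Gaussian component.
\end{example}

\begin{example}\label{ex2}
Let $f(t)=f_1(t)-2f_1(t-1)$, where $f_1\in C^\infty(\R)$ has support $[0,1]$. The paths of $\X$ are infinitely differentiable, so no derivative of $\X$ displays the jumps of $\Z$. Moreover $\hat f$ vanishes at all points $\log2+2\pi ij$, $j\in\mathbb Z$, so linear operations on the past of $\X$ miss infinitely many dimensions of the past of $\Z$.
\end{example}

We therefore ask: \emph{which part of Karhunen's condition is needed when the noise is not Gaussian?} It turns out that very little of it is, and in particular the process in Example~\ref{ex2} is canonical. For exponentially decaying kernels our main result, Theorem~\ref{main}, takes the following form.

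\begin{theorem}\label{intro}
Let $\Z$ have L\'evy measure $\rho$, no Gaussian component, and a finite moment of some positive order. Suppose that $\int_0^\infty f(s)^2e^{4as}\,ds<\infty$ for some $a>0$, and let $n(r)$ be the number of zeros of $\hat f$, with multiplicity, in $\{\re z>-a,\ |z|\le r\}$.
\begin{enumerate}[(i)]
\item If $\liminf_{r\to\infty}n(r)/r<\infty$, then $\X$ is canonical. This holds for every compactly supported kernel.
\item If $\int_{|x|\le1}|x|^\gamma\rho(dx)<\infty$ for some $\gamma<2$ and $\liminf_{r\to\infty}n(r)/(r\log r)=0$, then $\X$ is canonical.
\item Both rates are optimal. For every function $\ell(r)\to\infty$ there are such a noise and kernel with $n(r)\le r\ell(r)$ for large $r$ for which $\X$ is not canonical. For every symmetric $\alpha$-stable noise, $0<\alpha<2$, and every $\epsilon>0$ there is such a kernel with $n(r)\le\epsilon r\log r$ for large $r$ for which $\X$ is not canonical.
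\end{enumerate}
\end{theorem}

Without Gaussian component, a moving average is strictly representable if and only if it is canonical (Proposition~\ref{prop-strict}). Thus (i) and (ii) give Hida's theorem for these processes, while (iii) shows that it can fail for a stable moving average. Theorem~\ref{main} does not require exponential decay, and it also covers noises with a Gaussian component. For instance, let $\Z$ be square integrable and let $f\in L^2(\R_+)$ be smooth except at the origin, where it is not, with derivatives that are square integrable at infinity. Then the past of $\X$ separates the Gaussian part from the jump part, and $\Fi^X$ is generated by the jumps of $\Z$ and a Brownian motion (Proposition~\ref{singular}).

The proofs are necessarily nonlinear. At high frequencies the jumps of $\Z$ enter $\X$ with nearly independent phases, and averaging over the phases reveals where the jumps are. We do this by weak limits of exponential vectors, a tool familiar from the ergodic theory of Poisson suspensions \cite{Roy}. At the threshold $r\log r$ these limits may vanish. There we build from $\X$ a moving average with a very spiky kernel, in which different jumps do not overlap; the guiding idea is that of super-resolution under sparsity \cite{Donoho}. In both cases a form of Titchmarsh's convolution theorem carries the information from the remote past to the present. The counterexamples use a Poincar\'e inequality in the way Kulikov, Nazarov and Sodin \cite{KNS} use it for Fourier uniqueness pairs.

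Section~\ref{prelim} fixes the notation and the standard facts we need. Theorem~\ref{main} is stated and proved in Section~\ref{sec-main}. In Section~\ref{appl} we prove Theorem~\ref{intro}, treat kernels with slowly decaying tails, and give the consequences for semimartingales and prediction. Appendices A and B contain auxiliary results.

\section{Preliminaries}\label{prelim}

Write $Z_t=\sigma W_t+Z^P_t$, where $\mathbf W$ is a standard Brownian motion and $\Z^P$ is an independent L\'evy process with L\'evy measure $\rho$ and no Gaussian component. We take $\Z$ to be centered whenever it is integrable. Functions on $\R_+$ may be complex valued and are extended by zero to $\R$. We put $\tau_tg=g(\cdot-t)$ and $\psi_\omega(s)=e^{i\omega s}\psi(s)$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

Let $\Hh_\beta=L^2(\R_+,(1+s)^\beta ds)$. We fix $q\in(0,2]$ and $\beta\ge0$ such that
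\begin{equation}\label{standing}
\E|Z_1|^q<\infty,\qquad f\in\Hh_\beta,\qquad\text{and either }\beta>2/q-1\text{ or }(q,\beta)=(2,0),
\end{equation}
and write $\|\cdot\|$ for the norm of $\Hh_\beta$. By H\"older's inequality,
\begin{equation}\label{amalgam}
\sum_{n\ge0}\Big(\int_n^{n+1}|g|^2\Big)^{q/2}\le C\|g\|^q .
\end{equation}
Put $I(g)=\int_{-\infty}^0g(-s)\,dZ_s$, so that $X_{-t}=I(\tau_tf)$ for $t\ge0$. For $g\in\Hh_\beta$,
\begin{equation}\label{moments}
\E|I(g)|^q\le C\|g\|^q,\qquad \iint\big(|xg(s)|^2\wedge1\big)\,ds\,\rho(dx)\le C\big(\|g\|^2+\|g\|^q\big).
\end{equation}
For $g$ supported in a unit interval, the first bound follows by splitting $\Z$ into a compound Poisson process and a process with bounded jumps. The unit intervals are then added up using \eqref{amalgam} and either subadditivity ($q\le1$) or the von Bahr--Esseen inequality ($q>1$). The second bound follows from \eqref{amalgam} by treating $|x|\le1$ and $|x|>1$ separately.

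Let $\Ll$ be the closed linear span of $\{\tau_tf:t\ge0\}$ in $\Hh_\beta$. It is invariant under $\tau_t$, under complex conjugation, and under convolution with compactly supported integrable functions on $\R_+$. Let $\G$ be the $\sigma$-algebra generated by $(X_t)_{t\le0}$ and the null sets. Then $I(g)$ is $\G$-measurable for $g\in\Ll$. By stationarity and the continuity of $\Fi^Z$ at fixed times, $\X$ is canonical if and only if $I(g)$ is $\G$-measurable for all $g\in\Hh_\beta$.

On an extension of the probability space, let $\Z'$ be such that $\Z$ and $\Z'$ are conditionally independent and identically distributed given $\G$. Objects built from $\Z'$ carry a prime. The process $\Z'$ has the same law as $\Z$, and a functional of $\Z$ is $\G$-measurable if and only if it agrees a.s.\ with its primed version. In particular $I(g)=I'(g)$ a.s.\ for $g\in\Ll$.

A \emph{jump} is a pair $(s,x)$ with $s>0$ and $x=\Delta Z_{-s}\neq0$; we call $s$ its \emph{lag}. The jumps form a Poisson process $\Pi$ with intensity $ds\,\rho(dx)$. We use two facts about it; see \cite{LP, VT}.

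\begin{enumerate}
\item[(P1)] (Mecke's formula.) For $F\ge0$ we have $\E\sum_{(s,x)\in\Pi}F(s,x,\Z)=\iint\E F(s,x,\Z^{s,x})\,ds\,\rho(dx)$, where $\Z^{s,x}$ is $\Z$ with the extra jump $(s,x)$. This jump adds $xg(s)$ to $I(g)$.
\item[(P2)] The exponential vectors $\mathcal E(u)$, $u\in L^2(ds)\oplus L^2(ds\,\rho(dx))$, are total in the $L^2$-space of $(W_t,Z^P_t)_{t\le0}$ and satisfy $\langle\mathcal E(u),\mathcal E(v)\rangle=e^{\langle u,v\rangle}$. Hence $\mathcal E$ maps weakly convergent sequences to weakly convergent sequences. For real $g$, the vector $\mathcal E(i\sigma g,e^{ixg}-1)$ is a constant multiple of $e^{iI(g)}$. For $w\in L^1\cap L^2$, the vector $\mathcal E(0,w)$ is a nonzero constant multiple of $\prod_{\Pi}(1+w(s,x))$.
\end{enumerate}

Finally, let $\C_b=\{\re z>b\}$ and $\K_b=L^2(\R_+,e^{-2bs}ds)$. The Laplace transform identifies $\K_b$ with the Hardy space $H^2(\C_b)$. The Blaschke factor of $\C_b$ with zero $\lambda$ has modulus $|z-\lambda|/|z+\bar\lambda-2b|$. We use the following; see \cite{DM, Lax}.

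\begin{enumerate}
\item[(H1)] If $g\in\K_{b'}$ for some $b'<b$ and $0\in\supp g$, then in $\C_b$ the function $\hat g$ is the product of a Blaschke product and an outer function. Indeed, $\hat g$ is analytic across the boundary line, and an exponential inner factor would mean $0\notin\supp g$.
\item[(H2)] (Beurling--Lax.) The closed span in $\K_b$ of the shifts $\tau_tg$, $t\ge0$, of a family of nonzero functions $g$ corresponds to $\Theta H^2(\C_b)$, where $\Theta$ is the greatest common divisor of the inner factors of the $\hat g$.
\end{enumerate}

\section{Canonical moving averages}\label{sec-main}

We measure how much of the frequency $\omega$ reaches the observer by
\[
\kappa(\omega)=\sup\big\{|\hat g(1+i\omega)|:g\in\Ll,\ \|g\|\le1\big\},\qquad m(N)=\frac1N\int_0^N\kappa(\omega)^2\,d\omega,\quad N\in\mathbb N.
\]
A nonzero $k\in\Hh_\beta$ is a \emph{high-frequency limit} if it is the weak limit of functions $k_n(s)=e^{-i\omega_ns}g_n(s)$ with $g_n\in\Ll$ and $\omega_n\to\infty$. The \emph{high-frequency delay} is
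\[
d=\inf\{\min\supp k:\ k\text{ is a high-frequency limit}\},\qquad\inf\emptyset=\infty .
\]
If $\limsup_{\omega\to\infty}\kappa(\omega)>0$, then by weak compactness there is a high-frequency limit with $\hat k(1)\ne0$, so that $d<\infty$.

\begin{theorem}\label{main}
Let $\X$ be given by \eqref{MA} and assume \eqref{standing}.
\begin{enumerate}[(i)]
\item If $\sigma=0$ and $d<\infty$, in particular if $\sigma=0$ and $\limsup_{\omega\to\infty}\kappa(\omega)>0$, then $\X$ is canonical.
\item Suppose that $\sigma=0$, that $f\in\Hh_{\beta'}$ for some $\beta'>\beta$, and that
\begin{equation}\label{BG}
\int_{|x|\le1}|x|^\gamma\rho(dx)+\int_{|x|>1}|x|^p\rho(dx)<\infty\qquad\text{for some }\gamma<2,\ p>q.
\end{equation}
Then $\X$ is canonical provided that
\begin{equation}\label{subpoly}
\limsup_{N\to\infty}\frac{\log m(N)}{\log N}=0 .
\end{equation}
\item If $\sigma>0$ and $d=0$, then
\[
X_t=\int_{-\infty}^tf(t-s)\,dZ^P_s+\sigma\int_{-\infty}^tf^\circ(t-s)\,dW^\circ_s\qquad\text{and}\qquad\Fi^X=\Fi^{Z^P}\vee\Fi^{W^\circ},
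\]
where $\mathbf W^\circ$ is a Brownian motion independent of $\Z^P$.
\end{enumerate}
In all three cases $\X$ is strictly representable.
\end{theorem}

Before the proof we comment on the hypotheses.

\begin{remark}
Let $\Z$ be square integrable and let $f\in L^2(\R_+)$ be arbitrary. Taking $(q,\beta)=(2,0)$, we get from (H2) that $\kappa(\omega)=|\Theta(1+i\omega)|/\sqrt2$, where $\Theta$ is the inner factor of $\hat f$ in $\C_0$. Karhunen's condition is $|\Theta|\equiv1$. Part (i) asks only that $\Theta(1+i\omega)$ does not tend to $0$.
\end{remark}

\begin{remark}
Condition \eqref{subpoly} allows $\kappa$ to tend to zero more slowly than every negative power of $\omega$. No power decay can be allowed; see Remark~\ref{rem-sharp}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We treat (i) and (iii) together, and then (ii).

\medskip
\emph{Case 1. Parts (i) and (iii).} Let $k$ be a high-frequency limit, with $k_n$, $g_n$, $\omega_n$ as in the definition, and let $d_k=\min\supp k$. In Steps 1 and 2 we show that $\Pi$ and $\Pi'$ a.s.\ have the same jumps with lag greater than $d_k$.

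Let $\psi$ be a smooth probability density supported in $[0,\epsilon]$. Since $e^{i\omega_ns}(k_n*\psi)(s)=(g_n*\psi_{\omega_n})(s)$, we may replace $k_n$ and $k$ by $k_n*\psi$ and $k*\psi$. As $\epsilon\to0$ we have $k*\psi\to k$ and so $\min\supp(k*\psi)\to d_k$. We may therefore assume that $k_n$ and $k$ are continuous on $\R$ and that $k_n\to k$ locally uniformly. The norms $\|k_n\|$ are bounded.

\medskip
\emph{Step 1: The lags.} Fix $t_1,\dots,t_r\ge0$ and $c_1,\dots,c_r\in\C$, and put
\[
w=\sum_lc_l\tau_{t_l}k,\qquad h_n(s)=\re\Big(e^{i\omega_ns}\sum_lc_lk_n(s-t_l)\Big).
\]
Then $h_n\in\Ll$. By \eqref{moments}, the pairs $(i\sigma h_n,e^{ixh_n}-1)$ are bounded in $L^2(ds)\oplus L^2(ds\,\rho(dx))$. They converge weakly to $(0,J_0(|xw(s)|)-1)$, where $J_0$ is the Bessel function. To see this, test against bounded functions with compact support avoiding $x=0$, and use the expansion $e^{iy\cos\vartheta}=\sum_ji^jJ_j(y)e^{ij\vartheta}$ with the Riemann--Lebesgue lemma.

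The function $J_0(|xw(s)|)-1$ is integrable by \eqref{moments}, and $L^2(\G)$ is weakly closed. Applying (P2), with $\lambda c_l$ in place of $c_l$, we find that
\[
\prod_{(s,x)\in\Pi}J_0\big(\lambda|xw(s)|\big)
\]
is $\G$-measurable for each real $\lambda$. Since $\sum_\Pi|xw(s)|^2<\infty$ a.s., this product is an entire function of $\lambda$. Recall that $J_0(y)=\prod_i(1-y^2/y_i^2)$ with real $y_i$. Hence the even Taylor coefficients of the logarithm of the product are nonzero multiples of the sums $\sum_\Pi|xw(s)|^{2j}$, $j\ge1$.

Almost surely, then, these sums are the same for $\Pi$ and $\Pi'$, for all $j$ and all rational choices of the $t_l$ and $c_l$. They are polynomials in $c_l$ and $\bar c_l$. Comparing the coefficients of $\prod_l|c_l|^{2j_l}$ shows that the sums
\[
\sum_{(s,x)\in\Pi}\ \prod_{l\le r}|xk(s-t_l)|^{2j_l},\qquad(j_1,\dots,j_r)\ne0,
\]
are the same for $\Pi$ and $\Pi'$. Put $v(s,x)=(|xk(s-t_l)|^2)_{l\le r}\in\R^r_+$. The measure $\sum_\Pi|v|_1\delta_v$ is finite and compactly supported, so it is determined by its moments. Thus $\Pi$ and $\Pi'$ produce the same nonzero vectors $v$, each with finite multiplicity.

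Now let $t_1,t_2,\dots$ enumerate the nonnegative rationals, and let $(s,x)\in\Pi$ have $s>d_k$. For large $r$ we have $v(s,x)\neq0$, so the jumps of $\Pi'$ with the same vector form a finite nonempty set. These sets decrease with $r$. Hence, using continuity, some $(s',x')\in\Pi'$ satisfies
\[
|xk(s-t)|=|x'k(s'-t)|\qquad\text{for all }t\ge0.
\]
The supports of the two sides end at $s-d_k$ and $s'-d_k$, so $s=s'$. By symmetry, $\Pi$ and $\Pi'$ have the same lags in $(d_k,\infty)$.

\medskip
\emph{Step 2: The sizes.} Fix a rational $t\ge0$ and now put $h_j(s)=e^{i\omega_js}k_j(s-t)$. These functions belong to $\Ll$ and tend weakly to $0$. Passing to a subsequence, we may assume that $|\langle h_j,h_l\rangle|\le2^{-l}$ for $j<l$. Put
\[
V_n(s)=2^{-n}\sum_{j\le2^n}e^{-i\omega_js}I(h_j).
\]
For fixed $s$, \eqref{moments} gives $\E|V_n(s)|^q\le C2^{-nq/2}$, so $V_n(s)\to0$ a.s. An extra jump $(s,x)$ adds $x2^{-n}\sum_{j\le2^n}k_j(s-t)$ to $V_n(s)$, and this tends to $xk(s-t)$. By (P1), almost surely
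\[
V_n(s)\to xk(s-t)\qquad\text{for all }(s,x)\in\Pi .
\]
The same holds for $\Pi'$, and $V_n'=V_n$. For each $s>d_k$ there is a rational $t\ge0$ with $k(s-t)\neq0$. So jumps of $\Pi$ and $\Pi'$ with a common lag $s>d_k$ have the same size.

\medskip
\emph{Step 3: Conclusion.} Letting $d_k\downarrow d$, we see that the jumps with lag greater than $d$ are $\G$-measurable. Hence so are the increments of $\Z^P$ on $(-\infty,-d]$.

If $d=0$, it follows that $\Z^P$ has $\Fi^X$-adapted increments. So the Gaussian part $\sigma\int f(t-s)\,dW_s$ of $X_t$ is adapted too, and (iii) follows from Karhunen's theorem applied to this part. The random measure generated by $(\Z^P,\mathbf W^\circ)$ on $\R\times\{1,2\}$ satisfies \eqref{strict}.

If $\sigma=0$ and $d<\infty$, then $I(g)$ is $\G$-measurable for every $g\in\Hh_\beta$ that vanishes on $[0,d]$. Let $\phi=f*u$ belong to the class $\mathcal D$ of Lemma~\ref{deconv}. Then $f*(u\1_{[0,d]})\in\Ll$, and $\phi-f*(u\1_{[0,d]})$ vanishes on $[0,d]$. So $I(\phi)$ is $\G$-measurable. The class $\mathcal D$ is dense in $\K_{-1}$, hence in $\Hh_\beta$, and (i) follows.

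\medskip
\emph{Case 2. Part (ii).} Let $N\to\infty$ along a sequence on which $\log m(N)=o(\log N)$. We write $N^{o(1)}$ for a deterministic quantity that is $O(N^\epsilon)$ for every $\epsilon>0$. An event is \emph{likely} if its probability tends to one.

\medskip
\emph{Step 4: A spiky kernel.} We construct a smooth real $g\in\Ll$, depending on $N$, and a number $T\ge1$ with $T=o(\log N)$ such that
\begin{equation}\label{spike}
N\|g\|^2+N^{-1}\|g'\|^2\le1,\qquad|g(u_0)|\ge e^{-T}\quad\text{for some }u_0\le T .
\end{equation}
Choose $\omega_j\in[j-1,j]$ and $g_j\in\Ll$ with $\|g_j\|\le1$ and $\sum_{j\le N}|\hat g_j(1+i\omega_j)|^2\ge Nm(N)/2$. Fix a smooth probability density $\psi$ supported in $[0,1]$. For $\varphi\in\{\psi,\psi'\}$ and any $v_j\in\Hh_\beta$,
\begin{equation}\label{bessel}
\Big\|\sum_jv_j*\varphi_{\omega_j}\Big\|^2\le C\sum_j\|v_j\|^2 .
\end{equation}
For $\beta=0$ this follows from Plancherel's theorem and the Cauchy--Schwarz inequality, because $\sum_j|\hat\varphi(i\xi-i\omega_j)|^2$ is bounded in $\xi$. For general $\beta$, apply this to the functions $v_j\1_{[n,n+1)}$, whose convolutions are supported in $[n,n+2]$, and sum over $n$.

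Put $G_j=g_j*\psi_{\omega_j}\in\Ll$ and $P=N^{-1}\sum_{j\le N}|G_j|^2$. Then $P\le C$, and
\[
\int_0^\infty P(u)e^{-u}\,du\ge\frac1N\sum_{j\le N}|\hat G_j(1+i\omega_j)|^2\ge\tfrac12\hat\psi(1)^2m(N).
\]
Hence $P(u_0)\ge c\,m(N)$ for some $u_0\le C+\log(1/m(N))$. Let
\[
G=\frac1{N\sqrt{P(u_0)}}\sum_{j\le N}\overline{G_j(u_0)}\,G_j .
\]
Then $G(u_0)=\sqrt{P(u_0)}$, and \eqref{bessel} gives $\|G\|^2\le C/N$ and $\|G'\|^2\le CN$. So a small constant multiple $g$ of $\re G$ satisfies \eqref{spike} with $T=C+\log(1/m(N))$.

We record some consequences of \eqref{spike}. The total variation of $g^2$ is at most $2\|g\|\|g'\|\le1$, so $|g|\le1$. Also $|g(u)-g(v)|\le\sqrt{N|u-v|}$. On each \emph{cell} $Q=[j/N,(j+1)/N]$,
\[
\sup_Qg^2\le2\int_Q\big(Ng^2+N^{-1}g'^2\big).
\]
Summing over the cells, and using \eqref{amalgam} for the second bound, we get
\begin{equation}\label{cells}
\sum_Q\sup_Qg^2\le2,\qquad\sum_{n\ge0}\sup_{[n,n+1]}|g|^q\le C .
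\end{equation}

\medskip
\emph{Step 5: Three likely events.} Put
\[
\delta=N^{-c_0},\qquad M=\delta^{-(1+q)/(p-q)},\qquad\nu=2(M/\delta)^2,
\]
where $c_0>0$ is fixed so small that $\nu^5\delta^{-2-q}\le N^{q/4}$ for large $N$. Let $L=N^{o(1)}$ be any sequence with $L\ge3T+2$. Define
\[
A=\{u:|g(u)|>\delta/M\},\qquad D=A-A-A,\qquad\Gamma=\{j\delta^2/(M^2N):j=0,1,\dots\}.
\]
The function $g$ changes by at most $\delta/M$ over one step of the grid $\Gamma$. By \eqref{cells}, $A$ meets at most $\nu$ cells. So $D$ is covered by $\nu^3$ intervals of length $3/N$, and every translate of $D$ contains at most $2\nu^4$ points of $\Gamma$.

For $t\in\Gamma$ put $Y(t)=I(\tau_tg)$. These variables are identically distributed, $Y(t)=Y'(t)$ a.s., and by \eqref{moments}
\begin{equation}\label{Ysmall}
\P(|Y(t)|>\delta)\le C\delta^{-q}N^{-q/2}\to0 .
\end{equation}
A jump $(s,x)$ is \emph{active at} $t$ if $|xg(s-t)|>\delta$. It is \emph{relevant} if it is active at some $t\in[0,L]$. It is \emph{isolated} if
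\[
|Y(t)-xg(s-t)|\le\delta\qquad\text{for all }t\in\Gamma\cap(s+D).
\]
We claim that the following events are likely.
\begin{enumerate}
\item[(E1)] Every relevant jump has $|x|\le M$.
\item[(E2)] Every relevant jump with $|x|\le M$ is isolated.
\item[(E3)] At every $t\in\Gamma\cap[0,L]$ with $|Y(t)|>\sqrt\delta$ some jump is active.
\end{enumerate}

For (E1), let $g^*(s)=\sup_{0\le t\le L}|g(s-t)|$. By \eqref{cells}, $\int(g^*)^q\le C(L+1)$. By \eqref{BG}, the expected number of relevant jumps with $|x|>M$ is at most
\[
C\int_0^\infty\min\big(M^{-p},(g^*(s)/\delta)^p\big)\,ds\le CM^{q-p}\delta^{-q}(L+1)=C\delta(L+1)\to0 .
\]

For (E2), note that the jumps in question lie in the set $\{s\in A+[0,L],\ |x|>\delta\}$, which has intensity at most $C\nu(L+1)\delta^{-2}$. By (P1) and \eqref{Ysmall}, the expected number of jumps in this set that are not isolated is at most
\[
C\nu(L+1)\delta^{-2}\cdot\nu^4\delta^{-q}N^{-q/2}\le C(L+1)N^{-q/4}\to0 .
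\]

For (E3), let $\xi(t)$ be $Y(t)$ minus the sum of $xg(s-t)$ over the jumps active at $t$. The law of $\xi(t)/\delta$ does not depend on $t$. It is infinitely divisible, with no Gaussian component and with L\'evy measure carried by $[-1,1]$. Both its variance and $\P(\xi(t)\neq Y(t))$ are bounded by $\iint(|xg(s)/\delta|^2\wedge1)\,ds\,\rho(dx)$, which tends to $0$ by \eqref{moments}. In view of \eqref{Ysmall}, its mean tends to $0$ as well. Since $e^y-1-y\le y^2$ for $|y|\le1$, we get $\E e^{\pm\xi(t)/\delta}\le2$ for large $N$, and so
\[
\P\big(|\xi(t)|>\sqrt\delta\big)\le4e^{-1/\sqrt\delta}.
\]
The set $\Gamma\cap[0,L]$ has at most $N^2$ points, so (E3) is likely.

\medskip
\emph{Step 6: Matching the jumps.} Put $\eta=\delta^{1/8}$. Suppose that $N$ is large and that (E1)--(E3) hold for both $\Z$ and $\Z'$. We show that for every $(s,x)\in\Pi$ with $3T\le s\le L$ and $|x|\ge\eta$ there is $(s',x')\in\Pi'$ with
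\begin{equation}\label{match}
|x-x'|+(1+|x|)\,|s-s'|\le\delta^{3/4}.
\end{equation}
Let $t_0$ be the largest point of $\Gamma$ not exceeding $s-u_0$. Then $|xg(s-t_0)|\ge\eta e^{-T}/2>2\sqrt\delta$. So $(s,x)$ is relevant, and by (E1) and (E2) it is isolated with $|x|\le M$. In particular $s-t_0\in A$. As $-A\subset D$, we have $t_0\in s+D$, and isolation gives $|Y'(t_0)|=|Y(t_0)|>\sqrt\delta$.

By (E1)--(E3) for $\Z'$, some isolated jump $(s',x')\in\Pi'$ with $|x'|\le M$ is active at $t_0$. Hence $s'-t_0\in A$, so $s'-s\in A-A$, and therefore
\[
(s-A)\cup(s'-A)\subset(s+D)\cap(s'+D).
\]
If $t\in\Gamma$ lies in the set on the left, then $xg(s-t)$ and $x'g(s'-t)$ are both within $\delta$ of $Y(t)$. For any other $t\in\Gamma$, both have modulus at most $\delta$. Passing from $\Gamma$ to $\R_+$, we obtain
\[
|xg(s-t)-x'g(s'-t)|\le4\delta\qquad\text{for all }t\ge0 .
\]
Lemma~\ref{rigid} applies with $\lambda=x'/x$, $v=s'-s$ and $\Delta=4\delta/|x|\le4\delta^{7/8}$. It gives
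\[
|s'-s|+|x'/x-1|\le C\delta e^{5T}/|x|.
\]
Since $e^{5T}=N^{o(1)}$, this proves \eqref{match}. The same holds with $\Pi$ and $\Pi'$ interchanged.

\medskip
\emph{Step 7: Integrals over the remote past.} Let $h=h_N$ be supported in $[3T,L]$, and suppose that its supremum norm and its Lipschitz constant are $N^{o(1)}$. We show that
\begin{equation}\label{remote}
I(h)-I'(h)\to0\qquad\text{in probability.}
\end{equation}
Let $\chi$ be the odd function that is $0$ on $[0,\eta]$, equals $x$ on $[2\eta,\infty)$, and is linear in between. Put $\Sigma=\sum_\Pi\chi(x)h(s)$. Since $\sigma=0$, \eqref{BG} gives
\[
\Var\big(I(h)-\Sigma\big)\le\int|h|^2\int_{|x|\le2\eta}x^2\rho(dx)\le N^{o(1)}\eta^{2-\gamma}\to0 .
\]
The variable $I'(h)-\Sigma'$ has the same law, so it is enough to show that $\Sigma-\Sigma'\to0$.

Consider the region $\{s\le L+1,\ |x|\ge\eta/2\}$. Its intensity is at most $C(L+1)\delta^{-1/4}$. The expected number of pairs of jumps of $\Pi$ in it whose lags differ by at most $2\delta^{3/4}$ is at most $C(L+1)\delta^{1/4}$. It is therefore likely that each of $\Pi$ and $\Pi'$ has at most $\delta^{-1/2}$ jumps in the region, with lags more than $2\delta^{3/4}$ apart.

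On this event, pair a jump of $\Pi$ in the region with a jump of $\Pi'$ in the region when their lags differ by at most $\delta^{3/4}$. This partial pairing is one-to-one. On the event of Step 6, every jump that contributes to $\Sigma$ or $\Sigma'$ is paired, and the pair satisfies \eqref{match} or its mirror image. Each pair thus contributes at most $N^{o(1)}\delta^{3/4}$ to $|\Sigma-\Sigma'|$. Hence it is likely that $|\Sigma-\Sigma'|\le N^{o(1)}\delta^{1/4}$, which proves \eqref{remote}.

\medskip
\emph{Step 8: Conclusion.} Fix $\phi=f*u\in\mathcal D$, with $u\in\K_K$, and a smooth probability density $\psi$ with compact support in $\R_+$. Put $\phi_N=f*(u\1_{[0,3T]})\in\Ll$. Its norm in $\Hh_{\beta'}$ is at most $Ce^{3(K+1)T}=N^{o(1)}$. The function $r_N=\psi*(\phi-\phi_N)$ vanishes on $[0,3T]$. Its norm in $\Hh_{\beta'}$, its supremum norm and its Lipschitz constant are all bounded by some $\Lambda_N=N^{o(1)}$.

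Choose $L=N^{o(1)}$ with $L\ge3T+2$ and $\Lambda_NL^{-(\beta'-\beta)/2}\to0$. Let $h_N$ be $r_N$ multiplied by the function that is $1$ on $[0,L-1]$, $0$ on $[L,\infty)$, and linear in between. Then $\|r_N-h_N\|\to0$. Since $\psi*\phi_N\in\Ll$,
\[
I(\psi*\phi)-I'(\psi*\phi)=I(r_N)-I'(r_N)\qquad\text{a.s.}
\]
The right-hand side tends to $0$ in probability by \eqref{moments} and \eqref{remote}, and the left-hand side does not depend on $N$. So $I(\psi*\phi)$ is $\G$-measurable. By Lemma~\ref{deconv} the functions $\psi*\phi$ are dense in $\Hh_\beta$, and (ii) is proved.
\end{proof}

\section{Some classes of kernels}\label{appl}

We begin with exponentially decaying kernels. They belong to every $\Hh_\beta$, so \eqref{standing} can be met as soon as $\Z$ has a moment of some positive order.

\begin{theorem}[Sufficiency]\label{zeros}
Let $f$, $a$ and $n(r)$ be as in Theorem~\ref{intro}. Then for all $N$,
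\begin{equation}\label{mzeros}
\log m(N)\ge-C-4\pi(1+a)\,n(2N)/N .
\end{equation}
Consequently, parts (i) and (ii) of Theorem~\ref{intro} hold.
\end{theorem}

\begin{proof}
Let $B$ be the Blaschke product of the zeros of $\hat f$ in $\C_{-a}$. The space $\K_{-a}$ embeds continuously in $\Hh_\beta$. So by (H1) and (H2), $\Ll$ contains the function with Laplace transform $B(z)/(z+a+1-i\omega)$, and its norm is bounded uniformly in $\omega$. Hence $\kappa(\omega)\ge c|B(1+i\omega)|$.

A zero $\lambda=-a+\xi+iy$ contributes to $-\log|B(1+i\omega)|$ the nonnegative term
\[
\frac12\log\frac{(\omega-y)^2+(1+a+\xi)^2}{(\omega-y)^2+(1+a-\xi)^2}.
\]
Its integral over $\omega\in\R$ is $2\pi\min(\xi,1+a)$. If $|\lambda|>2N$ and $0\le\omega\le N$, the term is at most $C\xi/|\lambda|^2$, and these bounds are summable by the Blaschke condition. Thus
\[
\frac1N\int_0^N\log|B(1+i\omega)|\,d\omega\ge-C-2\pi(1+a)\,n(2N)/N,
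\]
and Jensen's inequality gives \eqref{mzeros}.

Now take $q<2$ smaller than the order of the given moment, and $\beta>2/q-1$. The hypothesis of Theorem~\ref{intro}(i) gives $\limsup m(N)>0$, hence $\limsup\kappa(\omega)>0$. That of Theorem~\ref{intro}(ii) gives \eqref{BG} and \eqref{subpoly}. So Theorem~\ref{main} applies. If $f$ has compact support, then $\hat f$ is an entire function of exponential type, and $n(r)=O(r)$ by Jensen's formula.
\end{proof}

For the converse we use noises of the form $Z_t=W_{S_t}$, where $\mathbf S$ is a subordinator without drift, independent of $\mathbf W$, with Laplace exponent $\Phi$. Such a noise has no Gaussian component. The symmetric $\alpha$-stable process corresponds to $\Phi(\lambda)=c\lambda^{\alpha/2}$, so the next theorem contains Theorem~\ref{intro}(iii), with $a=1/2$.

\begin{theorem}[Sharpness]\label{sharp}
In each of the following cases there is a kernel $f\in C^\infty(\R)\cap\K_{-1}$ with the stated bound on $n(r)$ for large $r$ such that $\X$ is not canonical.
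\begin{enumerate}[(a)]
\item $\Z$ is any noise of the above form with a moment of positive order and with $\Phi(\lambda)\ge c\lambda^\theta$ for $\lambda\ge1$ and some $\theta>0$. The bound is $n(r)\le\epsilon r\log r$, for any given $\epsilon\in(0,1)$.
\item The bound is $n(r)\le r\ell(r)$, for any given function $\ell(r)\to\infty$, and $\Z$ is a suitable noise of the above form with moments of all orders.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: The kernel.} We choose $b\ge1$, an even $1$-Lipschitz function $R\ge1$, and integers $\mu_j=\mu_{-j}\ge0$ that are nondecreasing in $|j|$.

In case (a), let $R\equiv30/\epsilon$ and $\mu_j=\lfloor\frac\epsilon3\log(1+|j|)\rfloor$, and take $b$ with $2b\theta>R+1$. In case (b), let $b=1$ and $R(\omega)=1+\log(1+|\omega|)$, and let $\mu_j\to\infty$ so slowly that $\mu_j=O(\log|j|)$ and $\sum_{|j|\le r}\mu_j\le r\ell(r)$ for large $r$.

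Let $B_{-1}$ and $B_b$ be the Blaschke products of $\C_{-1}$ and $\C_b$ with zeros $\lambda_j=b+R(j)+ij$ of multiplicity $\mu_j$, $j\in\mathbb Z$. Normalize by $B_{-1}(1)>0$, and define $f$ by
\[
\hat f(z)=B_{-1}(z)\,e^{-\sqrt{z+2}} .
\]
The second factor is outer and decays faster than every power of $|z|$. So $f$ is real and smooth, $f\in\K_{-1}$, and $0\in\supp f$. The bounds on $n(r)$ hold by construction.

\medskip
\emph{Step 2: A Bernstein inequality.} Let $g$ be a finite real linear combination of the shifts $\tau_tf$, $t\ge0$, and write $\|g\|_b$ for its norm in $\K_b$. Then $\hat g/B_b$ has the same norm in $H^2(\C_b)$ as $\hat g$, so
\[
|\hat g(z)|\le|B_b(z)|\,\|g\|_b\qquad\text{for }\re z\ge b+1 .
\]
Let $\mathcal C$ be the curve $z=b+R(\omega)+i\omega$, $\omega\in\R$. For $z\in\mathcal C$ and $|j-\omega|\le R(\omega)/2$,
\[
\frac{|z-\lambda_j|}{|z+\bar\lambda_j-2b|}\le\frac{R(\omega)/\sqrt2}{3R(\omega)/2}<\frac12 .
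\]
There are at least $R(\omega)/2$ such integers $j$. Hence $|B_b(z)|=O(|\omega|^{-3})$ on $\mathcal C$ in case (a), while in case (b) it decays faster than every power of $|\omega|$. The rapid decay of $\hat g$ allows us to move the contour in the inversion formula, so that $g'(s)=(2\pi i)^{-1}\int_{\mathcal C}z\hat g(z)e^{zs}\,dz$. Therefore
\begin{equation}\label{bern}
\sup_{[n,n+1]}|g'|\le C_n\|g\|_b,\qquad n\ge0,
\end{equation}
with constants $C_n\in(0,\infty)$ that do not depend on $g$. In case (a) we may take $C_n=Ce^{(b+R)n}$.

\medskip
\emph{Step 3: The subordinator.} Divide $[n,n+1]$ into $k_n=\lceil2^{n+2}C_ne^{-bn}\rceil$ equal intervals $Q$. We write $S$ also for the Stieltjes measure of the subordinator, as a measure on the lags. We claim that almost surely
\begin{equation}\label{sampling}
\zeta:=\sup_{n}\ \max_{Q\subset[n,n+1]}\frac{e^{-2bn}|Q|}{S(Q)}<\infty .
\end{equation}
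In both cases $\mathbf S$ will have infinite L\'evy measure, so that $S$ a.s.\ charges every interval. It is thus enough to bound the ratio for large $n$.

In case (a), $k_n\le C(2e^R)^n$, and Markov's inequality gives
\[
\P\big(S(Q)\le e^{-2bn}|Q|\big)\le\exp\big(1-|Q|\,\Phi(e^{2bn}/|Q|)\big)\le\exp\big(1-ce^{2b\theta n}/k_n\big).
\]
Since $2b\theta>R+1$, these bounds are summable over all $n$ and $Q$.

In case (b), let $\mathbf S$ have L\'evy measure $\sum_{n\ge0}2^{-n}y_n^{-1}\delta_{y_n}$, where $y_n=4^{-n}k_n^{-2}$. Its jumps are bounded, so $\Z$ has all moments. The $n$th term of the L\'evy measure contributes to $S(Q)$ a variable with mean $2^{-n}|Q|$ and variance $2^{-n}y_n|Q|$. By Chebyshev's inequality, the probability that $S(Q)<2^{-n-1}|Q|$ for some $Q\subset[n,n+1]$ is at most $4\cdot2^{-n}$. In both cases the Borel--Cantelli lemma gives \eqref{sampling}.

\medskip
\emph{Step 4: Conclusion.} By \eqref{bern}, for $Q\subset[n,n+1]$,
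\[
\sup_Qg^2\le\frac2{S(Q)}\int_Qg^2\,dS+2C_n^2k_n^{-2}\|g\|_b^2 .
\]
Multiply by $e^{-2bn}|Q|$ and sum over $n$ and $Q$. Since $\sum_n2e^{-2bn}C_n^2k_n^{-2}\le1/2$, we get
\[
\|g\|_b^2\le4\zeta\int g^2\,dS .
\]
Combined with \eqref{bern} and $g(0)=0$, this shows that any sequence of such functions $g$ that is bounded in $L^2(dS)$ is locally bounded and equicontinuous. So every element of their closure in $L^2(dS)$ agrees $S$-a.e.\ with a continuous function. As $S$ charges every interval, $\1_{[0,1]}$ is not in the closure.

Given $\mathbf S$, the variables $I(h)$ are centered Gaussian with covariance $\int h_1h_2\,dS$. Hence $I(\1_{[0,1]})$ has positive conditional variance given $\mathbf S$ and the variables $X_t$ with rational $t\le0$. It is therefore not $\G$-measurable.
\end{proof}

\begin{remark}\label{rem-sharp}
By \eqref{mzeros}, the kernels in (a) satisfy $m(N)\ge N^{-C\epsilon}$ for large $N$, with an absolute constant $C$. So \eqref{subpoly} cannot be weakened to any power bound. Theorem~\ref{sharp} shows that our rates are optimal; it does not say that every kernel beyond them fails to be canonical. We do not know whether every kernel is canonical for compound Poisson noise.
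\end{remark}

Next we turn to kernels whose tails may decay slowly. The following result covers CARMA kernels with arbitrary zeros, gamma kernels and power law kernels, and it allows them to be modified at will on a bounded interval, as long as some singularity remains.

\begin{proposition}[Kernels with a singularity]\label{singular}
Assume \eqref{standing}. Suppose that $f$ is not a.e.\ equal to a function in $C^\infty(\R)$, but that for some $t_0\ge0$ it is $C^\infty$ on $(t_0,\infty)$, with $f^{(j)}\1_{(t_0+1,\infty)}\in\Hh_\beta$ for all $j$. Then $d\le t_0$. Hence $\X$ is canonical if $\sigma=0$. If $t_0=0$, then $\X$ is strictly representable for every $\sigma\ge0$, and for $\sigma>0$ its filtration is given by Theorem~\ref{main}(iii).
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and write $f=f_0+f_1$, where $f_0$ is real and supported in $[0,t_0+\epsilon]$, and $f_1\in C^\infty(\R)$ has all derivatives in $\Hh_\beta$. Put $F(\xi)=\hat f_0(i\xi)$. Since $f_0$ is not smooth, there are $j$ and $\xi_n$ with $(1+|\xi_n|)^j|F(\xi_n)|\to\infty$.

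Let $\omega_n$ maximize $|F(\omega)|(1+|\omega-\xi_n|)^{-j}$. From $1+|x+y|\le(1+|x|)(1+|y|)$ we get
\[
|F(\omega_n+\xi)|\le(1+|\xi|)^j|F(\omega_n)|\quad\text{for all }\xi,\qquad(1+|\omega_n|)^j|F(\omega_n)|\to\infty .
\]
As $|F|$ is bounded and even, we may assume that $\omega_n\to+\infty$.

Let $\psi$ be a smooth probability density supported in $[0,\epsilon]$, and put $g_n=f*\psi_{\omega_n}/F(\omega_n)\in\Ll$. Integration by parts gives $\|f_1*\psi_\omega\|=O(\omega^{-j})$, so the contribution of $f_1$ to $g_n$ tends to $0$ in norm. The contribution of $f_0$ to $e^{-i\omega_ns}g_n(s)$ is supported in $[0,t_0+2\epsilon]$ and has Fourier transform $F(\omega_n+\xi)\hat\psi(i\xi)/F(\omega_n)$. So it is bounded in $L^2$ and has integral $1$. A subsequence therefore converges weakly to a high-frequency limit supported in $[0,t_0+2\epsilon]$.
\end{proof}

\begin{example}[Stationary increments]\label{ex-si}
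Let $\sigma=0$ and
\[
X_t=\int_{\R}\big[F(t-s)-F_0(-s)\big]\,dZ_s,\qquad t\in\R,
\]
where $F$ and $F_0$ vanish on $(-\infty,0)$ and $0\in\supp F$. The process $X_t-X_{t-1}$ is a moving average with kernel $f=F-\tau_1F$. If it is canonical, then $\F^X_t=\F^Z_t$ for all $t\ge0$.

For instance, let $F$ be locally square integrable, not a.e.\ equal to a function in $C^\infty(\R)$, and equal to $t^\gamma$ for large $t$, where $\gamma<1/2$. Then $f$ satisfies the hypotheses of Proposition~\ref{singular} provided that $\Z$ has a moment of order greater than $1/(1-\gamma)$. This includes linear fractional stable motions with $\gamma>-1/2$, and their modifications on bounded intervals, whatever the zeros of the Laplace transform.
\end{example}

\begin{example}[Semimartingales]
Let $\Z$ be symmetric and suppose that one of the three parts of Theorem~\ref{main} applies. By \cite[Theorem~1.6]{BR}, $(X_t)_{t\ge0}$ is a semimartingale relative to $\Fi^X$ if and only if $X_t=X_0+M_t+A_t$. Here $\mathbf M$ is c\`adl\`ag with independent increments relative to $\Fi^X$, $\mathbf A$ is predictable, c\`adl\`ag and of finite variation, and both are representable by the random measure in \eqref{strict}. In the canonical case, and in Example~\ref{ex-si}, the explicit criteria of \cite[Section~4]{BR} hold with $\Fi^X$ in place of the filtration of the noise.
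\end{example}

\begin{example}[Prediction]
Let $\Z$ be square integrable with $\sigma=0$, and let $\X$ be canonical by Theorem~\ref{main}. For $h>0$,
\[
\E[X_h\mid\F^X_0]=\int_{-\infty}^0f(h-s)\,dZ_s,
\]
with mean square error $\Var(Z_1)\int_0^hf^2$. The best linear predictor has error $\Var(Z_1)\int_0^h(f^\circ)^2$, as in the Gaussian case \cite{DM}. So the gain from nonlinear prediction is exactly $\Var(Z_1)\int_0^h\big((f^\circ)^2-f^2\big)$.
\end{example}

\appendix

\section{Appendix}

Here we show that, without Gaussian component, no other random measure can succeed where the noise fails. In particular, the processes in Theorem~\ref{sharp} are not strictly representable.

\begin{proposition}\label{prop-strict}
Assume \eqref{standing} and $\sigma=0$. Then $\X$ is strictly representable if and only if it is canonical.
\end{proposition}

\begin{proof}
A canonical moving average is clearly strictly representable. Conversely, assume \eqref{strict} and fix $t>0$. Splitting the integrals \eqref{strict} and \eqref{MA} at time $0$, we get $X_t=\xi+\eta=\xi_1+\eta_1$. Here $\xi$ is $\F_0^X$-measurable and $\eta$ is independent of $\F^X_0$, while $\xi_1$ is $\F^Z_0$-measurable and $\eta_1=\int_0^tf(t-s)\,dZ_s$.

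Let $t_1,t_2,\dots$ enumerate the nonnegative rationals. Consider the L\'evy measure of $(X_t,X_{-t_1},\dots,X_{-t_r})$, restricted to the first coordinate axis. By \eqref{strict}, it dominates the L\'evy measure of $\eta$. By \eqref{MA}, it decreases to the L\'evy measure of $\eta_1$ as $r\to\infty$. Indeed, since $0\in\supp f$, the Lebesgue density theorem shows that for a.e.\ $s>0$ we have $f(s-t_j)\neq0$ for some $j$. As $\eta$ has no Gaussian component, it follows that $|\E e^{i\theta\eta}|\ge|\E e^{i\theta\eta_1}|>0$ for all real $\theta$. On the other hand,
\[
e^{i\theta\xi}\,\E e^{i\theta\eta}=\E[e^{i\theta X_t}\mid\F^X_0]=\E[e^{i\theta\xi_1}\mid\F_0^X]\;\E e^{i\theta\eta_1}.
\]
So $\E[e^{i\theta\xi_1}\mid\F_0^X]$ has modulus one for every $\theta$, which means that $\xi_1$ is $\F_0^X$-measurable. Hence $\eta_1$ is $\F^X_t$-measurable. By stationarity, the moving average with kernel $f\1_{[0,t]}$ is adapted to $\Fi^X$. It generates $\Fi^Z$ by Theorem~\ref{intro}(i).
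\end{proof}

\section{Two lemmas}

The first lemma is a version of Titchmarsh's convolution theorem with control on the growth of the solution.

\begin{lemma}\label{deconv}
Let $f\in L^2(\R_+)$ with $0\in\supp f$. Let $\mathcal D$ be the set of $\phi\in\K_{-1}$ of the form $\phi=f*u$, where $u\in\K_K$ for some $K\ge1$. Then $\mathcal D$ is dense in $\K_{-1}$.
\end{lemma}

\begin{proof}
We may assume that $\int|f|^2\le1$, so that $|\hat f|\le1$ on $\C_1$. Fix an integer $K\ge1$. By (H1), $\hat f=B_KO_K$ in $\C_K$, where $B_K$ is a Blaschke product and $O_K$ is outer with $|O_K|\le1$.

The zeros of $B_K$ satisfy the Blaschke condition in $\C_0$ and have real part greater than $1$, so they also satisfy it in $\C_{-1}$. Let $\tilde B_K$ be their Blaschke product in $\C_{-1}$. Comparing the factors one by one gives $|\tilde B_K|\le|B_K|$ on $\C_K$. Put
\[
G_K(z)=\tilde B_K(z)\,\frac{O_K(z+K+1)^{K+2}}{z+2},\qquad z\in\C_{-1}.
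\]
This function belongs to $H^2(\C_{-1})$, and its inner factor is $\tilde B_K$.

The function $v=-\log|O_K|$ is the Poisson integral of a nonnegative function, so $(x-K)v(x+iy)$ is nondecreasing in $x>K$. Hence $v(z)\le(K+2)v(z+K+1)$ for $z\in\C_{K+1}$. It follows that $G_K/\hat f$ is analytic in $\C_{K+1}$ and bounded there by $1/|z+2|$. So it is the Laplace transform of some $u\in\K_{K+1}$, and $G_K$ is the Laplace transform of an element of $\mathcal D$.

The set $\mathcal D$ is a linear space invariant under the shifts $\tau_t$, $t\ge0$. The Blaschke products $\tilde B_K$, $K\ge1$, have no common zero, so their greatest common divisor is $1$. The lemma now follows from (H2).
\end{proof}

\begin{lemma}\label{rigid}
There is an absolute constant $C_0$ with the following property. Let $g$ be a continuous real function on $\R$ that vanishes on $(-\infty,0]$, and suppose that $g^2$ has total variation at most $1$. Let $T\ge1$ and $|g(u_0)|\ge e^{-T}$ for some $u_0\le T$. If $\lambda,v\in\R$, $0<\Delta\le e^{-8T}/C_0$, and
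\begin{equation}\label{shift}
|g(u)-\lambda g(u+v)|\le\Delta\qquad\text{for all }u\le3T,
\end{equation}
then $|v|+|\lambda-1|\le C_0\Delta e^{5T}$.
\end{lemma}

\begin{proof}
Note that $|g|\le1$. Taking $u=u_0$ in \eqref{shift} gives $|\lambda g(u_0+v)|\ge e^{-T}/2$, so $v>-T$ and $|\lambda|\ge e^{-T}/2$. Taking $u=u_0-v\le2T$ then gives $g(u_0-v)\neq0$, so $v<T$.

For $j=1,2$, let $M_j=\max_ue^{-ju}|g(u)|$. Then $M_j\ge e^{-(j+1)T}$, so the maximum is attained at some $u_j\in[0,2T]$. Using \eqref{shift} at $u=u_j$ and at $u=u_j-v\in[-T,3T]$, we get
\[
M_j\le|\lambda|e^{jv}M_j+\Delta,\qquad|\lambda|e^{jv}M_j\le M_j+e^{jT}\Delta .
\]
Put $\zeta=\Delta e^{5T}$. Then $\big||\lambda|e^{jv}-1\big|\le\zeta$ for $j=1,2$, and therefore $|v|+\big||\lambda|-1\big|\le C\zeta$.

It remains to exclude $\lambda<0$. In that case \eqref{shift} gives $|g(u)+g(u-|v|)|\le C\zeta$ for all $u\le u_0$. So the numbers $g(u_0-l|v|)$, for integers $0\le l\le e^{-T}/(2C\zeta)$, alternate in sign and have modulus at least $e^{-T}/2$. Since $g$ vanishes between consecutive ones, the total variation of $g^2$ is at least $\lfloor e^{-T}/(2C\zeta)\rfloor e^{-2T}/2$. As $\zeta e^{3T}\le1/C_0$, this exceeds $1$ when $C_0$ is large, a contradiction.
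\end{proof}

\end{document}
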